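\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cL}{{\cal L}}
\numberwithin{equation}{section}

\begin{document}

\title{Exact gravitational dressing, canonical observables, and splitting in AdS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a gravitational dressing that is exact in classical general relativity with negative
cosmological constant, in any dimension $D\ge4$. It is defined on all solutions sufficiently close to
anti de Sitter (AdS) space, or to the exterior of an AdS-Schwarzschild black hole of any mass, and is
obtained by a convergent iteration. The dressed matter fields, and a family of dressed graviton
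variables, have exactly the local equal-time Poisson brackets of the undressed theory. The
gravitational fields they create obey the standard Henneaux--Teitelboim boundary conditions. The same
dressing gives an exact gravitational splitting: outside a sphere enclosing an observable, its field
depends only on its $D(D+1)/2$ brackets with the $SO(D-1,2)$ generators. This extends the known
leading-order AdS dressings and first-order splittings to finite gravitational coupling. The main tool
is a canonical transformation that makes the mean curvature and normal connection of a family of
spheres into commuting variables. Loop corrections are not treated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and overview}

In gravity a field at a coordinate point is not an observable. It can be made into one by attaching a
gravitational field that reaches infinity, and two questions then arise. How much of the local algebra
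of field theory survives? And how much does the attached field reveal, far away, about its source? In
anti de Sitter (AdS) space both questions bear on the proposal that holography follows from the
gravitational constraints \cite{Marolf}.

Giddings and Kinsella \cite{GK}, building on \cite{DG1,DG2}, studied these questions at first order in
$\kappa=\sqrt{32\pi G}$. They constructed line and Coulomb dressings in AdS. The resulting observables
have a nonlocal algebra, and create fields that decay more slowly than the standard boundary conditions
\cite{HT} allow. They also proved that the dressing of any operator charged under $SO(D-1,2)$ must reach
the boundary. Donnelly and Giddings then showed, in flat space and again at first order, that a dressing
can be chosen to reveal nothing outside a region except the total charges \cite{DG4} (see also
\cite{DG3,Gsoft}). They called this a gravitational splitting. Dressings have since been extended to
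general backgrounds \cite{GP} and to de Sitter space \cite{GW}, still at leading order. Ref.~\cite{Gcross}
lists the higher orders as an open problem, and leaves open the full splitting about a black hole even at
first order.

Parts of the nonlinear problem are understood separately. Relational observables can be defined to all
orders \cite{DT,Frob} or exactly \cite{GHK}, and some of their loop corrections have been computed
\cite{Frob,CSWZ}. Bodendorfer, Duch, Lewandowski and \'Swie\.zewski \cite{BDLS} showed that the exact
algebra of geodesic dressing is nonlocal. They traced this to the failure of the gauge conditions to
commute, and suggested modified gauges that avoid it. Commuting gauge conditions also underlie the
standard reduced phase spaces \cite{ADM,York,Witten,Thiemann}. These works do not provide a splitting.
Nonlinear gluing theorems \cite{CS,CCN,Martinian} do produce initial data with a standard exterior, but
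they do not construct observables or their algebra.

This paper gives a single dressing that is exactly gauge invariant, has an exactly canonical equal-time
algebra, respects the standard boundary conditions, and splits exactly. To our knowledge no dressing with
these properties was known beyond leading order. We work classically, with Poisson brackets in place of
commutators. This is the order in $\hbar$ at which the commutators of \cite{GK,DG4} are evaluated, but
here there is no expansion in $\kappa$.

The idea is to locate points using nested spheres. In a bounded range of radii, each sphere is fixed by
elliptic equations on that sphere alone, up to $D(D+1)/2$ parameters. Only these parameters are carried in
from the boundary. In linearized theory this is the familiar separation of the $\ell\le1$ modes
\cite{RW,Moncrief}. The difficulty is to find nonlinear conditions that keep this property, commute with
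each other, and can be solved out to the AdS boundary.

Section II gives the construction, states the results as a theorem, and derives the algebra. Section III
treats the symmetry generators and proves the splitting. Section IV discusses the extrapolate map and
holography, and lists what remains open. The appendices contain the canonical transformation, the
existence proof, and the check of boundary conditions.

\section{Exactly dressed observables in AdS}

\subsection{Basic setup}

Consider Einstein gravity in $D\ge4$ dimensions, with unit AdS radius, minimally coupled to a scalar
$\phi$ that falls off as $r^{-\Delta}$ with $\Delta>(D-1)/2$. We abbreviate
\beq
m=D-2\ ,\qquad \sigma=\frac{D-1}{2}\ ,\qquad N=\frac{D(D+1)}{2}\ .
\eeq
The reference metric $g_0$ is
\beq
ds_0^2=-f\,d\tau^2+\frac{dr^2}{f}+r^2\hat g_{ab}\,d\omega^ad\omega^b\ ,\qquad
f=1+r^2-\frac{\mu}{r^{m-1}}\ ,\qquad \mu\ge0\ .
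\eeq
Here $\hat g$ is the unit metric on $S^m$, with derivative $\nabla$, measure $d\Omega$ and volume
$\Omega_m$. On scalars we write $L=-\nabla^2$, with eigenvalues $\ell(\ell+m-1)$.

Fix $r_0>0$ with $f(r_0)>0$. Observables will be placed in $r>r_0$, and the geometry well inside $r_0$ is
unrestricted. For $\mu=0$, any compact region of the slice $\tau=0$ lies in $r>r_0$ for a suitable choice
of center.

With $y=1/r^2$ and $x^\alpha=(\tau,\omega^a)$, write a general metric as
\beq\label{metric}
ds^2=A\,\frac{dy^2}{4y^2}+\frac{2C_\alpha\,dy\,dx^\alpha+G_{\alpha\beta}\,dx^\alpha dx^\beta}{y}\ .
\eeq
For $g_0$ we have $A=1/F$, $C=0$ and $G=-F\,d\tau^2+\hat g$, where $F=yf=1+y-\mu y^\sigma$. The
Henneaux--Teitelboim conditions say that $A$, $C$ and $G$ differ from these values by $O(y^\sigma)$. We
define $\|g-g_0\|_K$ as the supremum of $y^{-\sigma}$ times these differences and their derivatives under
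$y\partial_y$ and $\partial_\alpha$, up to order $K$. The supremum is over a fixed slab $|\tau|\le\tau_1$,
$r\ge r_0'$, with $r_0'<r_0$ and $f(r_0')>0$. We consider smooth solutions for which these norms are finite.

The Cauchy data on a slice are $(q_{ij},\pi^{ij},\phi,\Pi)$, with
$\pi^{ij}=(2/\kappa^2)\sqrt q\,(K^{ij}-q^{ij}K^l{}_l)$ and $K_{ij}=\frac12\cL_nq_{ij}$ for the future unit
normal $n$. The symplectic form is
\beq
\Omega(\delta_1,\delta_2)=\int\left(\delta_1\pi^{ij}\,\delta_2q_{ij}+\delta_1\Pi\,\delta_2\phi\right)
-(1\leftrightarrow2)\ .
\eeq
In an orthonormal frame with radial leg $\nu$, the boundary conditions on variations of the data are
\beq\label{falloff}
\delta q_{\nu\nu},\ \delta q_{ab},\ \delta K_{\nu a}=O(r^{1-D})\ ,\qquad
\delta q_{\nu a},\ \delta K_{\nu\nu},\ \delta K_{ab}=O(r^{-D})\ .
\eeq
We use the following standard facts \cite{HT,HIM}. With these conditions $\Omega$ is finite and conserved.
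The conditions are preserved by the $N$ Killing vectors $\xi_A$ of AdS. There are surface integrals $H_A$
at infinity such that
\beq\label{charges}
\delta H_A=\Omega(\delta,\delta_A)\ ,\qquad \delta_A=\cL_{\xi_A}\ ,
\eeq
for every solution $\delta$ of the linearized constraints obeying \eqref{falloff}.

The \emph{flow} of a gauge-invariant observable $\hat O$ is a solution $Y$ of the linearized constraints
with $\delta\hat O=\Omega(\delta,Y)$ for all $\delta$. Its gravitational part is the dressing field of
\cite{DG1,GK}. Observables with flows $Y$ and $Y'$ have the bracket $\{\hat O,\hat O'\}=\Omega(Y',Y)$. In
particular $\{\hat O,H_A\}=\delta_A\hat O$.

By a \emph{local functional} $O$ we mean the integral of a smooth function of position, the Cauchy data
and finitely many of their derivatives, with compact support in $r>r_0$. Brackets of such undressed
functionals are the ordinary ones of the unconstrained phase space.

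\subsection{Sphere dressing}

\subsubsection{Construction}

We embed the region $r\ge r_0$ of a reference slice into spacetime by a map $X$, whose time, radial and
angular components are
\beq
X(r,\omega)=\big(\,T,\ re^{\psi},\ \exp_\omega v\,\big)\ .
\eeq
The displacement $\zeta=(T,\psi,v^a)$ is a function of $(r,\omega)$ that vanishes at the boundary, and
$\exp$ is the exponential map of $\hat g$. Decompose the metric induced by $X$ as
\beq\label{qdec}
q=u^2dr^2+\gamma_{ab}(d\omega^a+\beta^adr)(d\omega^b+\beta^bdr)\ ,
\eeq
so that $\nu=(\partial_r-\beta^a\partial_a)/u$ is the outward normal of the spheres. With $D_a$ the
derivative of $\gamma$, define
\beq
B=\partial_r\ln\sqrt\gamma-D_a\beta^a\ ,\qquad w=u\,\gamma^{ab}K_{ab}\ .
\eeq
Then $B/u$ and $w/u$ are the expansions of a sphere along $\nu$ and $n$. Where $|w|<B$, set
\beq\label{Halpha}
\tanh\theta=\frac wB\ ,\qquad \cH=\frac{\sqrt{B^2-w^2}}{u}\ ,\qquad
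\alpha_a=K_{\nu a}-\partial_a\theta\ .
\eeq
The vector $e_0=n\cosh\theta-\nu\sinh\theta$ is the unique future unit normal of the sphere with zero
expansion. If $e_1=\nu\cosh\theta-n\sinh\theta$, then $\cH$ is the expansion along $e_1$, and $\alpha_a$ is
the $e_1$ component of the covariant derivative of $e_0$ along $\partial_a$. Hence $\gamma$, $\cH$ and
$\alpha$ depend only on the embedded sphere, and not on the slice through it. They are familiar from
quasilocal energy \cite{Kijowski,WY}.

We need four $L^2$ projectors of the round sphere. $P_<$ projects onto scalars with $\ell\le1$, and
$P_>=1-P_<$. $P_T$ projects onto divergence-free vectors, and $P_C$ onto conformal Killing vectors. Define
\beq
\bar\gamma=\gamma/r^2\ ,\qquad \cW=-r^2w\ ,\qquad \cZ=-mr\,L^{-1}\nabla^a\alpha_a\ .
\eeq
Choose any $r_*>r_0$, and a smooth function $0\le\lambda(r)\le1$ that vanishes precisely for $r\le r_*$ and
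equals one at large $r$. The embedding is fixed by $\chi_I=0$, where
\beq\label{gauge}
\begin{aligned}
\chi_1&=P_>R[\bar\gamma]\ , &\qquad \chi_4&=-\tfrac12r^3P_C\,\beta\ ,\\
\chi_2&=\ln\big(\sqrt{\bar\gamma}/\sqrt{\hat g}\,\big)\ , & \chi_5&=P_<\cW\ ,\\
\chi_3&=P_T\nabla^a\bar\gamma_{ab}\ , & \chi_6&=P_>\big[\lambda\cW+(1-\lambda)\cZ\big]\ ,
\end{aligned}
\eeq
and $R$ is the scalar curvature. For $r\le r_*$, the conditions $\chi_1,\chi_2,\chi_3,\chi_6$ involve one
sphere at a time. Neighboring spheres are linked only by $\chi_4$ and $\chi_5$, which have
$(m+1)(m+2)/2+(m+2)=N$ components.

Several of these conditions have precedents. Restricting $\nabla^a\alpha_a$ to $\ell\le1$ is part of the
definition of the rigid spheres of Gittel, Jezierski and Kijowski \cite{GJK}, and is close to time-flatness
\cite{BJ}. The conditions on $\gamma$ are modeled on Bartnik's quasi-spherical gauge \cite{Bartnik}. The
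condition $w=0$ is polar slicing \cite{BP}; we switch to it at large $r$ to obtain the falloff
\eqref{falloff}.

The dressed version $\hat O$ of a local functional $O$ is its value on the data induced by the solution
$X[g]$ of \eqref{gauge}. For example, $\Phi(x)=\phi(X[g](x))$. We call $O$ \emph{compatible} if
$\{O,\chi_I\}=0$ on data with $\chi=0$. Every functional of $\phi$ and $\Pi$ alone is compatible.

\medskip\noindent
\textbf{Theorem.} \emph{Fix $\mu$, $r_0$ and $\lambda$. Fix also a bound on the number of derivatives in the
local functionals, and a finite order of differentiability required of embeddings and flows. There are $K$
and $\epsilon>0$ such that the following hold at every solution with $\|g-g_0\|_K<\epsilon$.}
\begin{enumerate}
\item[(i)] \emph{The conditions \eqref{gauge} have a unique small solution $X[g]$, and every $\hat O$ is
gauge invariant.}
\item[(ii)] \emph{Every $\hat O$ has a flow $Y_O$ obeying \eqref{falloff}. If $O$ is supported in
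$r\ge r_1$, so is $Y_O$.}
\item[(iii)] \emph{If $O$ and $O'$ are compatible, then $\{\hat O,\hat O'\}=\widehat{\{O,O'\}}$.}
\item[(iv)] \emph{For each $r_c\in(r_0,r_*]$ there are $N$ linearized data sets $Y^A$ on $r>r_c$,
independent of $O$, such that for every $O$ supported in $r<r_c$,}
\beq\label{split}
Y_O\big|_{r>r_c}=\sum_{A=1}^N\{\hat O,H_A\}\,Y^A\ .
\eeq
\end{enumerate}
The rest of this section proves (i)--(iii), and section III proves (iv). The analytic steps are carried out
in appendices \ref{app:exist} and \ref{app:bc}.

\subsubsection{Solving the conditions}

We first linearize \eqref{gauge} in $\zeta$ about $g=g_0$, $\zeta=0$. The spatial displacements give
\beq
\delta\bar\gamma_{ab}=2\psi\,\hat g_{ab}+2\nabla_{(a}v_{b)}\ ,\qquad
\delta\beta^a=\partial_rv^a+\frac{\nabla^a\psi}{rf}\ .
\eeq
The time displacement gives $\delta K_{ij}=\sqrt f\,T_{;ij}+2T_{,(i}(\sqrt f)_{,j)}$, with the semicolon
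denoting the derivative of the background spatial metric. Hence
\beq\label{linw}
\delta w=\frac{mf}{r}\,\partial_rT-\frac{LT}{r^2}\ ,\qquad
\delta K_{\nu a}=\partial_a\Big(f\partial_rT-\frac fr\,T+\frac{f'}2\,T\Big)\ .
\eeq
Since $B=m/r$ in the background, the radial derivative cancels in $\alpha$:
\beq
\delta\alpha_a=\frac1{mr}\,\partial_a(L-mc)T\ ,\qquad
c=f-\frac{rf'}2=1-\frac{(m+1)\mu}{2r^{m-1}}\le1\ .
\eeq
In terms of $y$, the linearization $\delta\chi=M_0\zeta$ is therefore
\beq\label{M0}
\begin{aligned}
\delta\chi_1&=2(m-1)(L-m)P_>\psi\ , &\quad
\delta\chi_4&=P_C\Big(\partial_yv-\frac{\nabla\psi}{2F}\Big)\ ,\\
\delta\chi_2&=m\psi+\nabla_av^a\ , &
\delta\chi_5&=(2mF\partial_y+L)P_<T\ ,\\
\delta\chi_3&=(\nabla^2+m-1)P_Tv\ , &
\delta\chi_6&=\big[2mF\lambda\,\partial_y+L-(1-\lambda)mc\big]P_>T\ .
\end{aligned}
\eeq
As a check, take $\mu=0$ and let $Y_1$ be an $\ell=1$ harmonic. Then \eqref{M0} annihilates $T=1$,
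$T=Y_1/\sqrt F$, $(\psi,v)=\sqrt F\,(Y_1,\nabla Y_1)$ and the rotations. These are the Killing vectors of
AdS at $\tau=0$.

The system is triangular. On transverse harmonics $\nabla^2+m-1=-(\ell-1)(\ell+m)$. Thus the first three
rows determine the $\ell\ge2$ parts of $\psi$ and $v$ on each sphere, and give $P_<\psi$ in terms of $P_Cv$.
The next two rows are ordinary differential equations for $P_Cv$ and $P_<T$, integrated inward from $y=0$.
The last row is a forward heat equation where $\lambda>0$. Where $\lambda=0$ it is elliptic and invertible,
because $L-mc\ge L/2$ for $\ell\ge2$ and every $\mu\ge0$.

Appendix \ref{app:exist} shows that $M_0$ is an isomorphism between Banach spaces on which $\chi(\zeta,g)$ is
twice continuously differentiable. The iteration
\beq\label{iterate}
\zeta_0=0\ ,\qquad \zeta_{p+1}=\zeta_p-M_0^{-1}\chi(\zeta_p,g)
\eeq
is then a contraction for small $\epsilon$. It converges to a solution that is unique in a fixed ball, has
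norm $O(\epsilon)$, and is continuously differentiable in $g$. The error of $\zeta_p$ is
$O(\epsilon^{p+1})$. With $g=g_0+\kappa h$, it thus gives the dressing through order $\kappa^p$.

\subsubsection{Gauge invariance}

The conditions \eqref{gauge} involve only induced data. If $\varphi$ is a diffeomorphism that is trivial at
the boundary, then $\varphi^{-1}\circ X[g]$ induces from $(\varphi^*g,\varphi^*\phi)$ the same data that
$X[g]$ induces from $(g,\phi)$. So it solves \eqref{gauge} for $\varphi^*g$.

Suppose $\varphi$ is joined to the identity by a path along which the metric stays in the $\epsilon$-ball.
This solution then varies continuously along the path. It cannot leave the ball of uniqueness, since within
that ball its norm is $O(\epsilon)$. Hence $X[\varphi^*g]=\varphi^{-1}\circ X[g]$, and $\hat O$ is
unchanged. This proves (i).

\subsubsection{Dressing field}

Let $M$ be the derivative of $\chi$ with respect to $\zeta$ at the exact solution. Write
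$\langle\cdot,\cdot\rangle$ for the pairing with measure $dy\,d\Omega$, summed over components. Displacing
$X$ at fixed fields changes $O$ by $\langle J_O,\delta\zeta\rangle$, which defines a source $J_O$ supported
where $O$ is.

Now vary the fields, and let $\delta O$ and $\delta\chi$ be the variations at fixed $X$. The embedding
responds according to $M\delta\zeta=-\delta\chi$, and
$\delta\hat O=\delta O+\langle J_O,\delta\zeta\rangle$. Appendix \ref{app:exist} constructs a solution of the
transposed equation
\beq\label{adjoint}
M^Ts=J_O
\eeq
that is bounded up to the boundary and vanishes inside the support of $J_O$, that is, for $r<r_1$. No
boundary terms arise in transposing, so
\beq\label{varO}
\delta\hat O=\delta O-\langle s,\delta\chi\rangle\ .
\eeq
The right side depends only on the variation of the Cauchy data on $X$. Therefore $Y_O$ is the ordinary
Hamiltonian vector field of
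\beq\label{generator}
O-\langle s,\chi\rangle\ ,\qquad s\ \text{held fixed}\ .
\eeq
It vanishes for $r<r_1$, so it does not matter how the slice is continued inside $r_0$.

Let $C[\eta]$ be the constraints smeared with a compactly supported vector $\eta$. On a solution they
generate $\cL_\eta$. The variation of $C[\eta]$ along $Y_O$ is then
$\Omega(Y_O,\cL_\eta)=-\delta_\eta\hat O$, which vanishes by (i). So $Y_O$ solves the linearized constraints.
Appendix \ref{app:bc} shows that boundedness of $s$ implies \eqref{falloff}, which completes the proof of
(ii). Dressed observables thus do not require the weaker boundary conditions encountered in \cite{GK}.

\subsubsection{Relation to AdS-Schwarzschild}

At first order, \eqref{linw} and $\chi_5=0$ give the spherical average of the time dressing,
\beq
V^\tau(r)=\frac1{m\Omega_m}\int_r^\infty dr'\,\frac{r'}{f(r')}\int d\Omega\ w\ ,
\eeq
with $w$ evaluated on $\tau=0$. The momentum conjugate to $\ln u$ is $-(4/\kappa^2)\sqrt\gamma\,w$, by
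\eqref{theta0} below. For $r'>r$ this gives
\beq
\{\ln u(r'),V^\tau(r)\}=-\frac{\kappa^2}{4m\Omega_m\,f(r')\,r'^{\,m-1}}\ .
\eeq
This is the variation of $u=f^{-1/2}$ under $\delta\mu=-\kappa^2/(2m\Omega_m)$, which lowers the mass by one
unit. The monopole dressing field is thus the AdS-Schwarzschild perturbation in its usual coordinates.
Also $\{H,V^\tau\}=-1$, in agreement with $[H^\partial,V^\tau]=-i$ in \cite{GK}.

\subsection{Canonical algebra}

The conditions \eqref{gauge} depend nonlinearly on both the metric and its momentum, so it is not evident
that they commute. Appendix \ref{app:can} shows that the gravitational symplectic potential is, up to an
exact form,
\beq\label{theta1}
\Theta=\int dr\,d^m\omega\left[\frac4{\kappa^2}\sqrt\gamma\,\big(w\,\delta\ln\cH+\alpha_a\,\delta\beta^a\big)
+\varpi^{ab}\delta\gamma_{ab}\right]\ ,
\eeq
for a suitable local $\varpi^{ab}$. No symmetry or field equation is assumed. Up to constants, the canonical
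pairs are $(\ln\cH,\sqrt\gamma\,w)$, $(\beta,\sqrt\gamma\,\alpha)$ and $(\gamma,\varpi)$.

None of the $\chi_I$ contains $\cH$ or $\varpi$. Only the second pair can therefore contribute to their
brackets. The variable $\beta$ appears only in $\chi_4$, and $\alpha$ only in $\chi_6$. Smear these with a
conformal Killing vector $s_4$ and a scalar $s_6=P_>s_6$. When $\chi_2=0$ we have
$\sqrt\gamma=r^m\sqrt{\hat g}$, so each sphere contributes to the bracket a multiple of
\beq
\int d\Omega\ s_4^a\,\nabla_aL^{-1}s_6=-\int d\Omega\,(\nabla_as_4^a)\,L^{-1}s_6\ .
\eeq
This vanishes because $\nabla_as_4^a$ has $\ell=1$. Hence
\beq\label{commute}
\{\langle s,\chi\rangle,\langle s',\chi\rangle\}=0\qquad\text{when }\chi=0\ .
\eeq
There is no contribution from infinity, since the integrand vanishes identically at large $r$ (appendix
\ref{app:bc}).

For compatible $O$ and $O'$, equations \eqref{generator} and \eqref{commute} give
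\beq
\{\hat O,\hat O'\}=\{O-\langle s,\chi\rangle,\ O'-\langle s',\chi\rangle\}=\{O,O'\}\ ,
\eeq
evaluated on the data induced by $X[g]$. This proves (iii). In particular, after smearing,
\beq\label{CCR}
\{\Phi(x),\Phi(x')\}=\{\hat\Pi(x),\hat\Pi(x')\}=0\ ,\qquad
\{\Phi(x),\hat\Pi(x')\}=\delta^{D-1}(x-x')\ ,
\eeq
with no correction at any order in $\kappa$.

Gravitons can be included. By \eqref{theta1} and orthogonality of harmonics, the following variables are
compatible when smeared in $r_0<r<r_*$:
\beq
P_>\ln\cH\ ,\quad \frac4{\kappa^2}P_>\frac{\sqrt\gamma\,w}{\sqrt{\hat g}}\ ;\qquad\quad
P_T(1-P_C)\beta\ ,\quad \frac4{\kappa^2}P_T(1-P_C)\frac{\sqrt\gamma\,\alpha}{\sqrt{\hat g}}\ .
\eeq
Their dressed versions form canonical pairs and commute with the dressed matter. In $D=4$ there are two pairs
for each harmonic with $\ell\ge2$, matching the two polarizations. They are nonlinear counterparts of
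Moncrief's gauge-invariant variables \cite{Moncrief}.

\section{Symmetry generators and exact splitting}

\subsection{Action of the generators}

Under $\delta_A$ the embedding changes by some $\delta_A\zeta$, which vanishes at the boundary. Dragging the
fields along $\xi_A$ has the same effect on the induced data as moving $X$ along $\xi_A$. Let $\zeta_A$ be
the sum of this motion and $\delta_A\zeta$. Since the conditions \eqref{gauge} are maintained,
\beq\label{zetaA}
M\zeta_A=0\ ,\qquad \{\hat O,H_A\}=\langle J_O,\zeta_A\rangle\ .
\eeq

We claim that on any shell $r_0\le r\le r_c$, with $r_c\le r_*$, the $\zeta_A$ span all solutions of
$M\zeta=0$. Appendix \ref{app:exist} shows that a solution on the shell is determined by the $N$ numbers
\beq\label{ev}
e(\zeta)=(P_<T,\ P_Cv)\big|_{r=r_c}\ .
\eeq
It remains to show that the vectors $e(\zeta_A)$ are linearly independent.

At $g=g_0$, the modes $(P_<T,P_Cv)$ of $\zeta_A$ obey the closed linear system of ordinary differential
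equations contained in \eqref{M0}, which is regular at $y=0$. Their values at $y=0$ are those of the $\xi_A$
on the boundary sphere $\tau=0$. These values are the $\ell\le1$ time shifts and the conformal Killing
vectors, which form a basis. The modes therefore form a basis at every radius. The $\zeta_A$ depend
continuously on $g$, so the same holds for small $\epsilon$, uniformly in $r_c\le r_*$. This proves the
claim.

\subsection{The exterior field}

Let $O$ be supported in $r<r_c$, with multiplier $s$ given by \eqref{adjoint}. Let $\rho$ be a smooth test
function with the same components as $\chi$, compactly supported in $r>r_c$. Then $M^{-1}\rho$ solves
$M\zeta=0$ on the shell $r_0\le r\le r_c$. By the claim, it equals $\sum_Ac^A(\rho)\,\zeta_A$ there, with
coefficients independent of $O$. Since $J_O$ is supported in the shell, \eqref{adjoint} and \eqref{zetaA} give
\beq
\langle s,\rho\rangle=\langle J_O,M^{-1}\rho\rangle=\sum_Ac^A(\rho)\,\{\hat O,H_A\}\ .
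\eeq
If all $\{\hat O,H_A\}$ vanish, then $s$ vanishes on $r>r_c$, and by \eqref{generator} so does $Y_O$. The
linear map $O\mapsto Y_O|_{r>r_c}$ thus factors through the linear map $O\mapsto\{\hat O,H_A\}$. This is
\eqref{split}, and the theorem is proved.

\subsection{A converse to the dressing theorem}

The information in \eqref{split} cannot be reduced. By \eqref{charges}, the variation of $H_A$ along $Y_O$ is
$-\{\hat O,H_A\}$, so these numbers can be read off from the flow at infinity. At any given solution,
therefore,
\beq\label{iff}
Y_O=0\ \text{ on }r>r_c\quad\Longleftrightarrow\quad\{\hat O,H_A\}=0\ \text{ for all }A\ .
\eeq
The implication to the right is the classical form of the dressing theorem of \cite{DG2,GK}. The implication
to the left says that the charges are the only obstruction to confining a dressing, even with all
nonlinearities included. For example, any $N+1$ dressed observables in the shell have a nontrivial linear
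combination whose flow at that solution vanishes outside it.

The splitting also controls brackets across the sphere. Let $E$ be any observable with a flow $Y_E$ supported
in $r>r_c$. By (ii), this includes every dressed local functional of the exterior metric, compatible or not.
Then
\beq\label{cross}
\{\hat O,E\}=\sum_A\{\hat O,H_A\}\ \Omega(Y_E,Y^A)\ .
\eeq
The pairing between interior and exterior observables has rank at most $N$, which is ten in four dimensions.

\section{Consequences for holography and remaining questions}

\paragraph*{\underline{The extrapolate map}}

Ref.~\cite{GK} asked how to take the boundary limit of a dressed field, and whether the limit depends on the
dressing. Suppose $r^\Delta\phi$ tends to ${\cal O}(\tau,\omega)$, and that its first derivatives under
$y\partial_y$ and $\partial_\alpha$ converge too. Since $\zeta\to0$ and $\delta_A\zeta\to0$ at the boundary,
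\beq
\lim_{r\to\infty}r^\Delta\Phi(r,\omega)={\cal O}(0,\omega)\ ,\qquad
\lim_{r\to\infty}r^\Delta\{\Phi(r,\omega),H_A\}=\delta_A{\cal O}(0,\omega)\ .
\eeq
At finite $\kappa$ the limit is thus the usual boundary field, with the usual conformal transformations. It
does not depend on $\lambda$ or on the choice of center. The first limit is the same for any other dressing
whose displacement $(T,\psi,v)$ tends to zero.

\paragraph*{\underline{Where the nonlocality remains}}

Equation \eqref{CCR} does not make gravity a local field theory. The brackets of $\Phi$ with the distant metric
are generally nonzero, by \eqref{cross}. Moreover, the time derivative $\{\Phi,H\}$ is not a local function of
$\Phi$ and $\hat\Pi$, because it contains the lapse and shift determined by \eqref{zetaA}. There is thus no
conflict with the nonlocal commutators found in \cite{DG1,GK}. What the theorem shows is that nonlocality of
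the equal-time algebra of the matter fields and their momenta can be removed entirely by the choice of dressing.

\paragraph*{\underline{Holography of information}}

Ref.~\cite{GK} argued that an equal-time holographic map requires solving the constraints beyond leading order.
Classically, and near the backgrounds considered here, \eqref{iterate} does this using only the geometry in a
thin slab. One might have expected the higher orders to force further information about the interior into the
exterior field. Equations \eqref{split} and \eqref{cross} show that they need not. This is compatible with
arguments that quantum correlators of $H$ with boundary operators determine a bulk state \cite{Marolf,CGPR}.
Those arguments use finite time translations or vacuum entanglement, which a single Poisson bracket does not probe.

\paragraph*{\underline{Open questions}}

The theorem is classical. The algebra \eqref{CCR} can be quantized without deformation, but we have not
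constructed the quantum Hamiltonian or studied loop corrections to \eqref{split}. The flows are given as
linearized Cauchy data at each solution, and we have not integrated them to finite transformations. The size
$\epsilon$ of the neighborhood is not estimated, and it depends on $r_0$ and $r_*$. Finally, the variables
\eqref{Halpha} require untrapped spheres, so the construction does not extend through a horizon.

\appendix

\section{Canonical variables adapted to spheres}\label{app:can}

This appendix proves \eqref{theta1}. The transformation extends to general data the one found by Kucha\v r
\cite{Kuchar} in spherical symmetry, which Lau \cite{Lau} interpreted as a boost to the rest frame of each sphere.

Let $e^a=d\omega^a+\beta^adr$. Varying \eqref{qdec} gives
\beq
\delta q=2\,\delta\ln u\,(u\,dr)^2+2\gamma_{ab}\,\delta\beta^a\,dr\,e^b+\delta\gamma_{ab}\,e^ae^b\ .
\eeq
Contract this with $\pi^{ij}$, using $\sqrt q=u\sqrt\gamma$ and $K_{\nu\nu}-K^l{}_l=-w/u$. The result is
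\beq\label{theta0}
\Theta=\int dr\,d^m\omega\left[\frac4{\kappa^2}\sqrt\gamma\,\big(-w\,\delta\ln u+K_{\nu a}\delta\beta^a\big)
+\pi_\parallel^{ab}\,\delta\gamma_{ab}\right]\ ,
\eeq
where $\pi_\parallel^{ab}=\pi^{ij}e^a_ie^b_j$.

Introduce the function
\beq
S(B,w)=\tfrac12(B+w)\ln(B+w)-\tfrac12(B-w)\ln(B-w)-w\ .
\eeq
Its partial derivatives are
\beq
S_B=\theta\ ,\qquad S_w=\tfrac12\ln(B^2-w^2)=\ln u+\ln\cH\ .
\eeq
First hold $\gamma$ fixed, so that $\delta B=-D_a\delta\beta^a$. Substitute
$K_{\nu a}=\alpha_a+\partial_a\theta$ and integrate by parts on the sphere. The parenthesis in \eqref{theta0}
becomes
\beq
w\,\delta\ln\cH+\alpha_a\delta\beta^a+S_B\,\delta B-w\,\delta S_w
=w\,\delta\ln\cH+\alpha_a\delta\beta^a+\delta(S-wS_w)\ .
\eeq

When $\gamma$ also varies, $\delta B$ acquires the term $(\partial_r-\beta^a\partial_a)\,\delta\ln\sqrt\gamma$.
Moving $\sqrt\gamma$ inside the total variation produces another term proportional to $\delta\sqrt\gamma$.
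After integration by parts, both are local multiples of $\delta\gamma_{ab}$. Adding them to
$\pi_\parallel^{ab}$ defines $\varpi^{ab}$ and gives \eqref{theta1}, for variations of compact support in $r$.
The map is invertible: $\gamma$, $\beta$ and $w$ are unchanged, and the old conjugate variables are recovered
from the new ones by local formulas.

\section{Existence of the dressing}\label{app:exist}

Throughout, $y$ ranges over $(0,y_0]$, where $y_0=r_0^{-2}$. Likewise $y_*=r_*^{-2}$ and $y_c=r_c^{-2}$.

\subsection{Form of the equations}

Consider functions of $y$, $\omega$ and finitely many angular derivatives of $\zeta$, with the latter small.
Call such a function \emph{regular} if it and its explicit $y$ derivative remain bounded under repeated
application of $y\partial_y$ and of derivatives in the other arguments. Only finitely many derivatives will be
needed, and this fixes $K$.

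The coefficients $A,C,G$ evaluated on $X$, where $y$ is replaced by $ye^{-2\psi}$, are regular because
$\sigma>1$. So are their derivatives under $y\partial_y$ and $\partial_\alpha$. They differ from those of $g_0$
by $O(\epsilon y^\sigma)$, and their explicit $y$ derivatives differ by $O(\epsilon y^{\sigma-1})$. The quantities
in \eqref{gauge} have the following structure, and inherit these bounds.

(a) $\bar\gamma$ is a regular function of first angular derivatives. Indeed, \eqref{metric} shows that it is the
pullback to the sphere of
\beq
e^{2\psi}G_{\alpha\beta}dx^\alpha dx^\beta+y\,(A\,d\psi^2-4C_\alpha\,d\psi\,dx^\alpha)\ .
\eeq
Third derivatives of a map cancel in the curvature of a pulled-back tensor, as in the Gauss equation. So
$R[\bar\gamma]$, like $\nabla^a\bar\gamma_{ab}$, is a regular function of angular derivatives up to second order.

(b) We have $-\frac12r^3\beta^a=\bar\gamma^{ab}\,y\,g(\partial_yX,\partial_bX)$. This is affine in
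$\partial_y\zeta$. Its coefficients are regular functions of first angular derivatives, because the $y$
component of $\partial_bX$ carries a factor of $y$.

(c) $\cW$ is affine in $\partial_y\zeta$, with coefficients that are regular functions of angular derivatives up
to second order. To see this, write in the coordinates $(y,x^\alpha)$
\beq
w=\pm\frac{\sqrt{|g|}}{\sqrt\gamma}\,\det\big(\gamma^{ab}U_{ab},\,\partial_rX,\,\partial_1X,\dots,\partial_mX\big)\ ,
\eeq
where $U_{ab}=\partial_a\partial_bX+\Gamma(\partial_aX,\partial_bX)$ and $\Gamma$ is the spacetime connection.
The factors $\sqrt{|g|}$, $1/\sqrt\gamma$, $\gamma^{ab}$, $dy/dr$ and $r^2$ are regular multiples of
$y^{-(m+3)/2}$, $y^{m/2}$, $y$, $y^{3/2}$ and $y^{-1}$. These powers cancel in $\cW$.

It remains to check that $U_{ab}$ is regular. In the coordinates $(\ln y,x^\alpha)$, the components of
$\partial_aX$ and of $yg$ are regular. So are those of $g^{-1}$, and each component of $g^{-1}$ with an index
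$\alpha$ carries a factor of $y$. Hence $U^\alpha_{ab}$ and $yU^{\ln y}_{ab}$ are regular, as required.

(d) $\alpha$ is a smooth function of angular derivatives up to third order. It contains no $\partial_y\zeta$,
since it depends only on the sphere. It is used only where $\lambda<1$, which is away from $y=0$.

\subsection{Function spaces}

Let $P_J$ project onto harmonics with $2^J\le\ell+1<2^{J+1}$, and let ${\cal B}^k$ be the Besov space with norm
$\sup_J2^{Jk}\|P_Jz\|_{L^2}$. For $k>m/2$ it is a Banach algebra, and smooth functions act on it smoothly by
composition \cite{BCD}. Define
\beq
\|z\|_{E^{j,k}_\delta}=\operatorname*{ess\,sup}_y\ y^{-\delta}\sum_{i\le j}\|(y\partial_y)^iz\|_{{\cal B}^k}\ ,
\eeq
and
\beq
\cX^{j,k}_\delta=\{z\in E^{j,k+2}_\delta:\ \lambda\partial_yz\in E^{j,k}_\delta\}\ ,\qquad
\cY^j_\delta=\{z\in E^{j-1}_\delta:\ \lambda z\in E^j_\delta\}\ .
\eeq
The space $\cY$ is used only for finitely many harmonics, so $k$ is omitted. If $z\in\cX^{j,k}_\delta$, then
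$\partial_yz\in E^{j-1,k}_\delta$, because $\lambda=1$ near $y=0$.

Take $\delta=\sigma-1>0$, take $j$ and $k$ large, and let $\zeta\in\cX^{j,k}_\delta$. Use (a)--(d), the chain
rule, and $\chi(0,g_0)=0$. They show that $\chi$ is a twice continuously differentiable function of $(\zeta,g)$
near $(0,g_0)$, with values
\beq\label{target}
\chi_1,\chi_3\in\cX^{j,k-2}_\delta\ ,\quad \chi_2\in\cX^{j,k-1}_\delta\ ,\quad
\chi_4,\chi_5\in\cY^j_\delta\ ,\quad \chi_6\in E^{j,k}_\delta\ .
\eeq
Each component is restricted to the range of its projector. In addition $\chi_3$ has only $\ell\ge2$, since the
divergence of a symmetric tensor is orthogonal to Killing vectors. Small $\zeta$ gives a spacelike embedding,
because it is $C^1$-close to the reference slice in the conformally compactified metric.

\subsection{A degenerate heat equation}

Put $a=2mF\lambda\ge0$ and $b=L-(1-\lambda)mc$, acting on $\ell\ge2$. There $L\ge6$ and $b\ge L/2$.

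\medskip\noindent
\textbf{Lemma.} \emph{The map $T\mapsto a\,\partial_yT+bT$ is an isomorphism from $\cX^{j,k}_\delta$ to
$E^{j,k}_\delta$. The map $s\mapsto-\partial_y(as)+bs$ is an isomorphism from $\cX^{j,k}_0$ to $E^{j,k}_0$. For
the second map, a source that vanishes on $y>y_1$ gives a solution that vanishes there.}

\medskip
For the first map, replace $a$ by $a+\eta$ with $\eta>0$. Solve $(a+\eta)\partial_yT+bT=Q$ harmonic by harmonic,
with $T(0)=0$. Each $T_i=(y\partial_y)^iT$ with $i\le j$ is then $O(y^{\delta+1})$. Multiply the equation by $y$,
apply $(y\partial_y)^i$, and divide by $y$. Since $(y\partial_y)^pa=O(y)$ for $p\ge1$, this gives
\beq
(a+\eta)\,\partial_yT_i+(b+i\,\partial_ya)\,T_i=Q_i\ .
\eeq
Here $Q_i$ is a combination of $(y\partial_y)^pQ$ with $p\le i$, and of $T_p$ and $LT_p$ with $p<i$. Its
coefficients are bounded independently of $\eta$.

The derivative $\partial_ya$ is continuous on $[0,y_0]$ and vanishes wherever $a$ does. By compactness there is
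a constant $C>0$ with $Ca-(j+1)|\partial_ya|\ge-1$. Also $b-1\ge L/3$. Let $\Lambda_J$ be the least eigenvalue of
$L$ among the $\ell\ge2$ harmonics in the range of $P_J$, and put
$z=y^{-\delta}e^{-Cy}\|P_JT_i\|_{L^2}$. Then $z(0)=0$ and
\beq
(a+\eta)\,\partial_yz+\tfrac13\Lambda_J\,z\le y^{-\delta}\|P_JQ_i\|_{L^2}\ .
\eeq
It follows that $\sup z\le3\Lambda_J^{-1}\sup y^{-\delta}\|P_JQ_i\|_{L^2}$.

Since $\Lambda_J$ is comparable to $4^J$, induction on $i$ bounds $T$ in $E^{j,k+2}_\delta$ by $Q$ in
$E^{j,k}_\delta$, uniformly in $\eta$. A weak-$*$ limit as $\eta\to0$ solves the original equation with the same
bound. The equation itself then bounds $\lambda\partial_yT$. The solution is unique, since each harmonic obeys an
ordinary differential equation with zero initial value on $y<y_*$, and an algebraic equation on $y\ge y_*$.

For the second map, extend the source slightly beyond $y_0$ and cut it off there. Integrate toward $y=0$ from zero
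data. The same estimate applies, with $b-(i+1)\partial_ya$ in place of $b+i\,\partial_ya$ and with
$z=e^{Cy}\|P_Js_i\|_{L^2}$. The support property follows from this construction. For uniqueness, a harmonic of a
homogeneous solution vanishes on $y\ge y_*$. On $y<y_*$ the quantity $|as|$ is nondecreasing, and it tends to zero
at $y_*$. Hence $s=0$. This proves the lemma.

\subsection{Inverting $M$ and its transpose}

The operator $M_0$ of \eqref{M0} is an isomorphism from $\cX^{j,k}_\delta$ onto the space \eqref{target}. For
$\ell\ge2$, the rows $\chi_1$, $\chi_2$, $\chi_3$ give in turn $\psi$, the longitudinal part of $v$, and its
transverse part. They gain two, one and two angular derivatives, as required. For $\ell\le1$, the row $\chi_2$
eliminates $\psi$. The rows $\chi_4$ and $\chi_5$ are then linear ordinary differential equations with regular
coefficients and zero data at $y=0$, and they take sources in $\cY$ to solutions in $\cX$. The lemma handles
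$\chi_6$. This justifies \eqref{iterate}. It also shows that $M=M_0+O(\epsilon)$ is invertible.

For the transpose, choose $1\le j'\le j-1$ and $m/2<k'\le k-4$. If $j-j'$ and $k-k'$ are large compared with the
number of derivatives in $O$, then $J_O\in E^{j',k'}_0$. We seek $s$ with
\beq
s_1,s_3\in E_0^{j',k'+2}\ ,\quad s_2\in E_0^{j',k'+1}\ ,\quad
s_{4,5},\ \partial_ys_{4,5}\in E_0^{j'}\ ,\quad s_6\in\cX_0^{j',k'}\ ,
\eeq
and with $s_4=s_5=0$ at $y_0$.

The operator $M_0^T$ maps this space isomorphically onto $E_0^{j',k'}$. For $\ell\ge2$, the $v$ components of
$M_0^Ts=J$ give $s_2$ and $s_3$, the $\psi$ component gives $s_1$, and the lemma gives $s_6$. For $\ell\le1$, the
$\psi$ component gives $s_2$ in terms of $s_4$. The remaining components are ordinary differential equations for
$s_4$ and $s_5$, integrated from $y_0$.

By (a)--(d), the coefficients of $M-M_0$ are $O(\epsilon)$ in $E_0^{j-1,k-1}$. Those that multiply a $y$ derivative
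have $y$ derivatives that are $O(\epsilon)$ in $E_0^{j-1,k-2}$. Each row of $M$ has the angular order allowed for
by the spaces above. The only $y$ derivatives of $s$ in $M^Ts$ are $\partial_ys_4$, $\partial_ys_5$ and
$\lambda\partial_ys_6$, and these are controlled by the norms. Hence $M^T-M_0^T$ has norm $O(\epsilon)$, and a
Neumann series solves \eqref{adjoint}.

Every term of the series vanishes on $y>y_1$ if $J_O$ does. The identity
$\langle s,M\delta\zeta\rangle=\langle M^Ts,\delta\zeta\rangle$ has no boundary term at $y=0$, where $s$ is bounded
and $\delta\zeta\to0$. It has none at $y_0$, where $s_4$, $s_5$ and $\lambda$ vanish. Taking $j'$ and $k'$ large
gives any prescribed differentiability of the flow.

Finally, restrict to the shell $y_c\le y\le y_0$, where $\lambda=0$. There the $\ell\ge2$ modes in \eqref{M0} are
fixed on each sphere separately. The others obey $N$ first-order equations with initial values \eqref{ev}. So
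$\zeta\mapsto(M_0\zeta,e(\zeta))$ is an isomorphism, with bounds uniform in $y_c$. The same is then true of
$\zeta\mapsto(M\zeta,e(\zeta))$ for small $\epsilon$. This is the fact used in section III.

\section{Boundary conditions for the slice and the dressing field}\label{app:bc}

Near the boundary $\lambda=1$, so $\partial_y\zeta=O(y^{\sigma-1})$ and $\zeta=O(y^\sigma)$, with angular
derivatives. Also $\cW=0$ there. By (c) and \eqref{M0}, this equation has the form
\beq
\big(2mF+O(y^\sigma)\big)\,\partial_yT+O(y^\sigma)\,\partial_y\psi+O(y^\sigma)\cdot\partial_yv+O(y^\sigma)=0\ .
\eeq
Hence $T=O(y^{\sigma+1})=O(r^{-D-1})$. The slice therefore differs from $\tau=0$ by a deformation that preserves
the boundary conditions and changes neither $\Omega$ nor the $H_A$. Since $\psi=O(r^{1-D})$, the normal $\nu$ of
its spheres is tilted from the radial direction by $O(r^{-D})$. So \eqref{falloff} can be checked in the frame
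adapted to these spheres.

At large $r$ the functional $O$ does not contribute to \eqref{generator}, and
\beq
\langle s,\chi\rangle=\int dr\,d\Omega\left[\frac2{r^3}\,\big(s_1\chi_1+s_2\chi_2+s_3\cdot\chi_3\big)
-s_4\cdot\beta-\frac2r\,(s_5+s_6)\,w\right]\ .
\eeq
This depends only on $\gamma$, $\beta$ and $\sqrt\gamma\,w$, which commute according to \eqref{theta0}. Its flow
leaves them fixed. The symplectic product of two such flows therefore vanishes pointwise, as stated below
\eqref{commute}.

The conjugate variables change as follows. The $s_I$ and their angular derivatives are bounded,
$\sqrt\gamma=r^m\sqrt{\hat g}$, and $\chi_{1,2,3}$ depend on $\gamma/r^2$. In coordinate components,
\eqref{theta0} then gives
\beq
\delta\ln u=O(r^{-m-1})\ ,\qquad \delta K_{\nu a}=O(r^{-m})\ ,\qquad \delta\pi_\parallel^{ab}=O(r^{-5})\ .
\eeq
Now pass to an orthonormal frame, using $\sqrt q\sim r^{m-1}$ and $w=\delta w=0$. We find
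$\delta q_{\nu a}=\delta q_{ab}=0$, and
\beq
\delta q_{\nu\nu},\ \delta K_{\nu a}=O(r^{1-D})\ ,\qquad \delta K_{\nu\nu},\ \delta K_{ab}=O(r^{-D})\ .
\eeq
These are the conditions \eqref{falloff}.

\end{document}
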